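\documentclass{amsart}
\usepackage{amssymb, enumerate}
\usepackage{hyperref}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\Kbar}{\overline{K}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\numberwithin{equation}{section}

\title[Non-admissibility for Lubin--Tate spaces]{Non-admissibility of the locally analytic representations arising from Lubin--Tate spaces}
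\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper concerns the locally analytic representations of the Morava stabiliser group which Kohlhaase and Sheth obtained from equivariant line bundles on Lubin--Tate space and its coverings. We settle the question of their admissibility: in height at least two, none of them is admissible, whatever the base field, level and weight. More precisely, we show that the isotypical component for a representation $\sigma$ of the covering group is not admissible if $\sigma$ has a nonzero vector fixed by the unipotent radical of a proper parabolic subgroup. This is deduced from a necessary condition for admissibility which applies to any tower of quasi-Stein spaces with a Hecke action and a period map.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $F$ be a finite extension of $\mathbb{Q}_p$, with ring of integers $\oo$ and uniformiser $\varpi$, and let $n \ge 2$. When a $p$-adic Lie group acts on a quasi-Stein rigid space, the duals of the spaces of sections of equivariant vector bundles are often locally analytic representations. One would like these to be \emph{admissible} in the sense of Schneider and Teitelbaum \cite{ST-admissible}, since it is the admissible representations which form an abelian category and carry a dimension theory.

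For Drinfeld's symmetric space, with its action of $\GL_n(F)$, the representations attached to homogeneous vector bundles are admissible \cite{ST-boundary, orlik}. When $n = 2$, admissibility is also known for the functions on the first Drinfeld covering \cite{PSS, AW}, and on all the Drinfeld coverings if $F = \mathbb{Q}_p$ \cite{DLB}.

The counterpart of the Drinfeld tower is the Lubin--Tate tower $(X_m)_{m \ge 0}$. Here $X_0$ is the generic fibre of the deformation space of a one-dimensional formal $\oo$-module of height $n$ over $\overline{\mathbb{F}}_p$. It is an open polydisc of dimension $n-1$, and $X_m \to X_0$ is a finite \'etale Galois covering with group $\GL_n(\oo / \varpi^m)$. The automorphism group $\Gamma$ of the formal module (the Morava stabiliser group) acts on every $X_m$. Gross and Hopkins \cite{GH} constructed a $\Gamma$-equivariant \'etale period map $X_0 \to \mathbb{P}^{n-1}$, and we write $\Phi$ for this map and for its composite with any of the coverings. The pullback $\cL = \Phi^* \cO(1)$ is the Lie algebra of the universal deformation.

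Kohlhaase \cite{kohlhaase-modules} proved that the strong dual
\begin{equation}\label{eq:reps}
 H^0(X_m, \cL^{\otimes s})'_b \qquad (s \in \mathbb{Z})
\end{equation}
is a locally analytic representation of $\Gamma$ when $F = \mathbb{Q}_p$ and $m = 0$. Sheth \cite{sheth} extended this to all $F$ and $m$, and determined the locally finite sections. These papers leave open whether the representations \eqref{eq:reps} are admissible.

\subsection{Statement of the main result}

In this paper, we show that they are not. Let $K$ be a finite extension of the completed maximal unramified extension of $F$, and regard the $X_m$ as rigid spaces over $K$. Let $D(\Gamma)$ be the algebra of $K$-valued locally analytic distributions on $\Gamma$. The dual of an admissible representation is a coadmissible $D(\Gamma)$-module, so the question is one about the module structure of the spaces of sections.

Let $\cE$ be a nonzero homogeneous vector bundle on $\mathbb{P}^{n-1}$, and let $\sigma$ be a finite-dimensional $K$-representation of $\GL_n(\oo)$ which factors through $\GL_n(\oo/\varpi^m)$. We set
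\[ M(\sigma, \cE) = \Hom_{\GL_n(\oo)}\left(\sigma, H^0(X_m, \Phi^* \cE)\right). \]

\begin{theorem*}[Theorem \ref{thm:main}]
Suppose that $\sigma^{N \cap \GL_n(\oo)} \ne 0$, where $N$ is the unipotent radical of some proper parabolic subgroup of $\GL_n(F)$. Then the $D(\Gamma)$-module $M(\sigma, \cE)$ is not coadmissible. Moreover, it is not the sum of countably many homomorphic images of coadmissible modules.
\end{theorem*}

The trivial representation satisfies this hypothesis, which gives the answer to the question above.

\begin{corollary*}[Corollary \ref{cor:main}]
For all $F$, all $n \ge 2$, all $m \ge 0$ and all $s \in \mathbb{Z}$, the representation \eqref{eq:reps} is not admissible, and its dual is not countably generated over $D(\Gamma)$. The same holds with $\cL^{\otimes s}$ replaced by $\Omega^i$, for $0 \le i \le n-1$.
\end{corollary*}

The obstruction comes from Hecke correspondences. Their action on the Lubin--Tate ring was studied in \cite{kohlhaase-iwasawa}, and to the best of our recollection the suspicion that they might interfere with admissibility is already voiced in \cite{sheth}. Evaluation at a point of $X_m$ is a locally analytic vector in the dual of $H^0(X_m, \Phi^*\cE)$. Since Hecke operators commute with $\Gamma$, all its Hecke translates are analytic of one fixed radius. We show that in a coadmissible module this restricts the growth of the values which these translates can take on a single element. On the other hand, the translates are supported in a fibre of $\Phi$, which is an infinite discrete subset of a quasi-Stein space, so their values can be prescribed freely.

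This argument needs only formal properties of the tower. In \S\ref{sect:towers} we define \emph{Hecke towers} for a locally profinite group $G$ with an open compact subgroup $G_0$, and we prove the following.

\begin{theorem*}[Theorem \ref{thm:criterion}]
For any Hecke tower and any analytic vector bundle $\cE$ on its base, if $M(\sigma, \cE)$ is coadmissible, then the compact induction $\ind_{G_0}^G \sigma$ is an admissible smooth representation of $G$.
\end{theorem*}

For the Drinfeld tower the relevant group $G$ is compact, so this condition is empty. We do not prove a converse. In particular, we do not decide whether the individual summands $M(\sigma, \cE)$ are coadmissible when $\sigma$ fails the hypothesis of the first theorem.

\section{Preliminaries}

\subsection{Notation and definitions}

Let $L$ be a finite extension of $\mathbb{Q}_p$, and $K$ a complete discretely valued extension of $L$, with algebraic closure $\Kbar$. Let $\Gamma$ be a compact locally $L$-analytic group, and $D(\Gamma)$ the Fr\'echet algebra of $K$-valued locally $L$-analytic distributions on $\Gamma$. We shall use the following results of Schneider and Teitelbaum.

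\begin{itemize}
 \item The group algebra $K[\Gamma]$ is dense in $D(\Gamma)$. Passage to the strong dual is an anti-equivalence between locally analytic representations of $\Gamma$ on spaces of compact type and separately continuous $D(\Gamma)$-modules on nuclear Fr\'echet spaces \cite[\S 3]{ST-distributions}.
 \item The algebra $D(\Gamma)$ is Fr\'echet--Stein \cite[Theorem 5.1]{ST-admissible}. We fix an increasing sequence $(q_r)_{r \ge 1}$ of algebra seminorms defining this structure, and write $D_r$ for the completion of $D(\Gamma)$ with respect to $q_r$.
 \item If $M$ is a coadmissible $D(\Gamma)$-module, then $D_r \otimes_{D(\Gamma)} M$ is finitely generated over $D_r$ for every $r$. The module $D(\Gamma)$ is coadmissible, and so are finite direct sums of coadmissible modules \cite[\S 3]{ST-admissible}.
\end{itemize}

A locally analytic representation on a space of compact type is \emph{admissible} if its strong dual is a coadmissible module with its canonical topology \cite[\S 6]{ST-admissible}.

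The density of $K[\Gamma]$ has two consequences for Hausdorff separately continuous $D(\Gamma)$-modules: closed $\Gamma$-invariant subspaces are submodules, and continuous $\Gamma$-equivariant linear maps are $D(\Gamma)$-linear.

\begin{definition}
An abstract $D(\Gamma)$-module is \textbf{countably coadmissible} if it is the sum of countably many submodules, each of which is a homomorphic image of a coadmissible module.
\end{definition}

Coadmissible modules and countably generated modules are countably coadmissible. The property passes to quotients, and it is preserved by finite extension of the coefficient field.

\subsection{Linear forms of a fixed radius}

\begin{definition}
A $K$-linear form $\lambda$ on a $D(\Gamma)$-module $M$ is \textbf{$r$-analytic} if, for each $f \in M$, the form $\delta \mapsto \lambda(\delta f)$ on $D(\Gamma)$ is continuous for $q_r$.
\end{definition}

This definition involves no topology on $M$. If $\lambda$ is $r$-analytic and $T : M_1 \to M$ is $D(\Gamma)$-linear, then $\lambda \circ T$ is $r$-analytic for the same $r$.

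\begin{lemma}\label{lem:exists}
If $M$ is a separately continuous $D(\Gamma)$-module on a Fr\'echet space, then each continuous linear form $\lambda$ on $M$ is $r$-analytic for some $r$.
\end{lemma}

\begin{proof}
The bilinear form $(\delta, f) \mapsto \lambda(\delta f)$ is separately continuous on a product of Fr\'echet spaces, and hence jointly continuous by the Banach--Steinhaus theorem. So there are an index $r$ and a continuous seminorm $\nu$ on $M$ such that $|\lambda(\delta f)| \le q_r(\delta)\, \nu(f)$ for all $\delta$ and $f$.
\end{proof}

The next lemma is a module-theoretic form of the familiar principle that the analytic vectors of a given radius in an admissible representation form a Banach space; see \cite[\S 6.1]{emerton-memoir}.

\begin{lemma}\label{lem:seminorm}
Let $M$ be a coadmissible module and $r \ge 1$. There is a seminorm $\|\cdot\|$ on $M$ with the following property: for every $r$-analytic form $\lambda$ on $M$, there is a constant $C_\lambda > 0$ such that $|\lambda(f)| \le C_\lambda \|f\|$ for all $f \in M$.
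\end{lemma}

\begin{proof}
Choose $f_1, \dots, f_k \in M$ such that the elements $1 \otimes f_i$ generate $D_r \otimes_{D(\Gamma)} M$, and set
\[ \|f\| = \inf \Big\{ \max_i q_r(\delta_i) \ :\ \delta_i \in D_r,\ 1 \otimes f = \sum_i \delta_i \otimes f_i \Big\}. \]
Let $\lambda$ be $r$-analytic. For each $f \in M$, the form $\delta \mapsto \lambda(\delta f)$ extends uniquely to a continuous form $\lambda_f$ on $D_r$, which depends linearly on $f$. For $a \in D(\Gamma)$ we have $\lambda_{af}(\delta) = \lambda_f(\delta a)$, since both sides are continuous in $\delta \in D_r$ and they agree on $D(\Gamma)$. Hence $\delta \otimes f \mapsto \lambda_f(\delta)$ is a well-defined linear form on $D_r \otimes_{D(\Gamma)} M$. Applying it to a relation $1 \otimes f = \sum \delta_i \otimes f_i$ gives $\lambda(f) = \sum \lambda_{f_i}(\delta_i)$. We may therefore take $C_\lambda$ to be any positive upper bound for the operator norms of $\lambda_{f_1}, \dots, \lambda_{f_k}$.
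\end{proof}

\begin{proposition}\label{prop:obstruction}
Let $M$ be a $D(\Gamma)$-module. Suppose that for some $r$ there are $r$-analytic forms $\lambda_1, \lambda_2, \dots$ on $M$ such that the map
\[ M \to \prod_{j \ge 1} K, \qquad f \mapsto (\lambda_j(f))_{j \ge 1}, \]
is surjective. Then $M$ is not countably coadmissible.
\end{proposition}

\begin{proof}
Suppose that it is. Taking finite direct sums, we find coadmissible modules $M_1, M_2, \dots$ and $D(\Gamma)$-linear maps $T_i : M_i \to M$ such that $M$ is the union of the images of the $T_i$. The forms $\lambda_j \circ T_i$ are all $r$-analytic. By lemma \ref{lem:seminorm}, there are seminorms $\|\cdot\|_i$ on $M_i$ and constants $C_{ij} > 0$ such that
\[ |\lambda_j(T_i h)| \le C_{ij} \|h\|_i \qquad \text{for all $h \in M_i$.} \]
Choose $a_j \in K$ with $|a_j| > j \max_{i \le j} C_{ij}$, and then $f \in M$ with $\lambda_j(f) = a_j$ for all $j$. We have $f = T_i h$ for some $i$ and some $h \in M_i$. It follows that $j < \|h\|_i$ for every $j \ge i$, which is absurd.
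\end{proof}

\section{Hecke towers}\label{sect:towers}

\subsection{Spaces of sections}

Let $G$ be a locally profinite group and $G_0$ an open compact subgroup. The letters $U$ and $U'$ will denote open subgroups of $G_0$. Let $P$ be a rigid space over $K$ with an action of $\Gamma$.

\begin{definition}\label{def:tower}
A \textbf{Hecke tower} over $P$ consists of non-empty quasi-Stein spaces $X_U$ over $K$ with actions of $\Gamma$, together with $\Gamma$-equivariant \'etale maps $\Phi : X_U \to P$, and $\Gamma$-equivariant $P$-morphisms $[g] : X_{U'} \to X_U$ for all $g \in G$ with $g^{-1} U' g \subseteq U$. These are required to satisfy the following conditions.
\begin{enumerate}[(i)]
 \item We have $[h] \circ [g] = [gh]$, and $[u]$ is the identity of $X_U$ for $u \in U$.
 \item If $U'$ is normal in $U$, then $[1] : X_{U'} \to X_U$ is a finite \'etale Galois covering, with group $U/U'$ acting through the maps $[u]$.
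 \item The resulting right action of $G$ on the set $\widetilde X = \varprojlim_U X_U(\Kbar)$ is simply transitive on each non-empty fibre of $\widetilde X \to P(\Kbar)$.
\end{enumerate}
\end{definition}

By (ii), we have $X_U(\Kbar) = \widetilde X / U$.

Let $\cE$ be a $\Gamma$-equivariant vector bundle on $P$, of constant positive rank. We say $\cE$ is \emph{analytic} if, for every $U$, the action of $\Gamma$ on the Fr\'echet space $H^0(X_U, \Phi^* \cE)$ extends to a separately continuous $D(\Gamma)$-module structure. Assume this, and set
\[ \cS = \varinjlim_U H^0(X_U, \Phi^* \cE). \]
Since the maps $[g]$ are $P$-morphisms, we can pull back sections of $\Phi^*\cE$ along them. The pullback maps are continuous and $\Gamma$-equivariant, hence $D(\Gamma)$-linear. So $\cS$ is a $D(\Gamma)$-module with a commuting smooth action of $G$, and $\cS^U = H^0(X_U, \Phi^*\cE)$ by Galois descent. An element $f \in \cS$ has a value $f(y)$ at each $y \in \widetilde X$, lying in the geometric fibre of $\cE$ at the image of $y$, and
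\begin{equation}\label{eq:action}
 (g f)(y) = f(y g).
\end{equation}

Let $\sigma$ be a finite-dimensional smooth $K$-representation of $G_0$. We write $\ind_{G_0}^G \sigma = K[G] \otimes_{K[G_0]} \sigma$, and define the $D(\Gamma)$-module
\[ M(\sigma, \cE) = \Hom_{G_0}(\sigma, \cS) = \Hom_G(\ind_{G_0}^G \sigma, \cS). \]
For a $G$-subrepresentation $\pi \subseteq \ind_{G_0}^G \sigma$, we let $M(\sigma, \cE)_\pi$ denote the image of the restriction map $M(\sigma, \cE) \to \Hom_G(\pi, \cS)$. It is a quotient module of $M(\sigma, \cE)$.

\subsection{Interpolation along a fibre}

Let $U$ be an open normal subgroup of $G_0$ acting trivially on $\sigma$, and suppose that $X_U$ has a $K$-rational point $x$. Let $z = \Phi(x)$, and let $\cE_z$ be the fibre of $\cE$ at $z$, a nonzero finite-dimensional $K$-vector space. If $\alpha \in M(\sigma, \cE)$ and $\varphi \in (\ind_{G_0}^G \sigma)^U$, then $\alpha(\varphi)$ is a section over $X_U$, and so has a value $\alpha(\varphi)(x) \in \cE_z$.

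\begin{proposition}\label{prop:interpolation}
For every $K$-linear map $\theta : (\ind_{G_0}^G \sigma)^U \to \cE_z$, there exists $\alpha \in M(\sigma, \cE)$ such that
\[ \alpha(\varphi)(x) = \theta(\varphi) \qquad \text{for all $\varphi \in (\ind_{G_0}^G \sigma)^U$.} \]
\end{proposition}

\begin{proof}
Let $Z \subseteq X_U$ be the fibre of $\Phi$ over $z$. It is a closed analytic subspace, stable under $G_0/U$. It is \'etale over $K$, so it is a disjoint union of spectra of finite extensions of $K$. Thus $H^0(Z, \Phi^*\cE)$ is the space of all $\Gal(\Kbar/K)$-equivariant maps $Z(\Kbar) \to \cE_z \otimes_K \Kbar$.

Coherent sheaves on a quasi-Stein space have no higher cohomology, by Kiehl's Theorem B \cite{kiehl}. Hence the restriction map $H^0(X_U, \Phi^*\cE) \to H^0(Z, \Phi^*\cE)$ is surjective. Since $G_0/U$ is finite and $K$ has characteristic zero, the map
\begin{equation}\label{eq:restriction}
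 M(\sigma, \cE) \to \Hom_{G_0}\left(\sigma, H^0(Z, \Phi^*\cE)\right)
\end{equation}
is also surjective.

Choose $y \in \widetilde X$ above $x$. By condition (iii), the map $g \mapsto yg$ identifies $G/U$ with $Z(\Kbar)$. Let $e_U$ be the averaging operator over $U$, and for $w \in \sigma$ define
\[ \psi_w(yg) = \theta\left(e_U (g \otimes w)\right) \in \cE_z. \]
This depends only on $gU$, because $U$ acts trivially on $\sigma$. So $\psi_w$ is a function on $Z(\Kbar)$.

We claim that $\psi_w$ is Galois-equivariant. Let $\tau \in \Gal(\Kbar/K)$. As $x$ is rational, we have $\tau(y) = y u$ for some $u \in U$. The maps $[g]$ are defined over $K$, so $\tau(yg) = yug$ for all $g \in G$. Since $e_U u = e_U$, we obtain $\psi_w(\tau(yg)) = \psi_w(yg)$. The right-hand side lies in $\cE_z$ and is therefore fixed by $\tau$, which proves the claim.

For $k \in G_0$ we have $\psi_{kw}(yg) = \psi_w(ygk)$. Hence $w \mapsto \psi_w$ is an element of the target of \eqref{eq:restriction}; let $\alpha$ be a preimage. By \eqref{eq:action},
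\[ \alpha(g \otimes w)(y) = \alpha(1 \otimes w)(yg) = \theta\left(e_U(g \otimes w)\right). \]
By linearity, $\alpha(\varphi)(y) = \theta(e_U \varphi)$ for every $\varphi \in \ind_{G_0}^G \sigma$. When $\varphi$ is fixed by $U$, this is the required formula.
\end{proof}

\subsection{A necessary condition for admissibility}

Recall that a smooth representation $\pi$ of $G$ is admissible if $\pi^U$ is finite-dimensional for every $U$.

\begin{theorem}\label{thm:criterion}
Suppose we are given a Hecke tower over $P$, an analytic vector bundle $\cE$ on $P$, and a finite-dimensional smooth representation $\sigma$ of $G_0$. Let $\pi$ be a subrepresentation of $\ind_{G_0}^G \sigma$. If $M(\sigma, \cE)_\pi$ is countably coadmissible, then $\pi$ is admissible.

In particular, if $M(\sigma, \cE)$ is countably coadmissible, then $\ind_{G_0}^G \sigma$ is admissible.
\end{theorem}

\begin{proof}
Suppose that $\pi^U$ is infinite-dimensional. After shrinking $U$, we may assume that it is normal in $G_0$ and acts trivially on $\sigma$. The hypotheses are preserved by a finite extension of $K$, so we may also assume that $X_U$ has a $K$-rational point $x$. Let $z = \Phi(x)$, and choose a nonzero linear form $\ell$ on $\cE_z$.

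The form $f \mapsto \ell(f(x))$ on $H^0(X_U, \Phi^*\cE)$ is continuous. By lemma \ref{lem:exists}, it is $r$-analytic for some $r$. Choose linearly independent vectors $\varphi_1, \varphi_2, \dots$ in $\pi^U$. For each $j$, evaluation at $\varphi_j$ is a $D(\Gamma)$-linear map
\[ M(\sigma, \cE)_\pi \to \cS^U = H^0(X_U, \Phi^*\cE). \]
Consequently the forms
\[ \lambda_j(\alpha) = \ell\left(\alpha(\varphi_j)(x)\right) \]
on $M(\sigma, \cE)_\pi$ are all $r$-analytic, with $r$ independent of $j$.

Let $(a_j)_{j \ge 1}$ be any sequence in $K$. As the $\varphi_j$ are linearly independent, there is a linear map $\theta : (\ind_{G_0}^G\sigma)^U \to \cE_z$ with $\ell(\theta(\varphi_j)) = a_j$ for all $j$. Proposition \ref{prop:interpolation} then gives an element $\alpha$ with $\lambda_j(\alpha) = a_j$ for all $j$. By proposition \ref{prop:obstruction}, $M(\sigma, \cE)_\pi$ is not countably coadmissible.
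\end{proof}

\section{Compact induction and parabolic subgroups}\label{sect:parabolic}

From now on $n \ge 2$, and we take
\[ G = \{ g \in \GL_n(F) : \det g \in \oo^\times \}, \qquad G_0 = \GL_n(\oo). \]
We write $U_m$ for the kernel of $G_0 \to \GL_n(\oo/\varpi^m)$. The following is a standard calculation in the theory of types, which we include for completeness.

\begin{proposition}\label{prop:cuspidal}
Let $\sigma$ be a finite-dimensional smooth representation of $G_0$. Then $\ind_{G_0}^G \sigma$ is admissible if and only if $\sigma^{N \cap G_0} = 0$ for the unipotent radical $N$ of every proper parabolic subgroup of $\GL_n(F)$.
\end{proposition}

\begin{proof}
Let $m \ge 1$ be any integer such that $U_m$ acts trivially on $\sigma$. Mackey's formula gives
\begin{equation}\label{eq:mackey}
 (\ind_{G_0}^G \sigma)^{U_m} \cong \bigoplus_{g \in U_m \backslash G / G_0} \sigma^{G_0 \cap g^{-1} U_m g}.
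\end{equation}
For $1 \le i \le n-1$, let $N_i$ be the unipotent radical of the block upper triangular parabolic with blocks of sizes $i$ and $n-i$. Let $L_i$ be its block diagonal Levi factor, and $\overline{N}_i$ the transpose of $N_i$.

Suppose first that $\sigma^{N \cap G_0} \ne 0$ for some $N$. By the Iwasawa decomposition, some $G_0$-conjugate of $N$ contains one of the $N_i$, so $\sigma^{N_i \cap G_0} \ne 0$. Let
\[ t = \diag\left(\varpi^{n-i} I_i,\ \varpi^{-i} I_{n-i}\right) \in G. \]
We have
\[ U_m = (U_m \cap \overline{N}_i)(U_m \cap L_i)(U_m \cap N_i). \]
For $j \ge 0$, the map $u \mapsto t^{-j} u t^j$ sends the first factor into itself, fixes the second, and sends the third into $N_i$. Hence $t^{-j} U_m t^j \subseteq U_m N_i$, and so
\[ G_0 \cap t^{-j} U_m t^j \subseteq U_m (N_i \cap G_0). \]
It follows that the summand of \eqref{eq:mackey} indexed by $t^j$ is nonzero. The double cosets $G_0 t^j G_0$ for $j \ge 0$ are distinct, so \eqref{eq:mackey} is infinite-dimensional.

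Now suppose that $\sigma^{N_i \cap G_0} = 0$ for all $i$. By the Cartan decomposition, each double coset in \eqref{eq:mackey} has a representative $g = kt$ with $k \in G_0$ and $t = \diag(\varpi^{a_1}, \dots, \varpi^{a_n})$, where $a_1 \ge \dots \ge a_n$ and $\sum a_i = 0$. Then $g^{-1} U_m g = t^{-1} U_m t$. If $a_i - a_{i+1} \ge m$ for some $i$, this group contains $N_i \cap G_0$, and the corresponding summand vanishes. Only finitely many $t$ remain, and each accounts for finitely many double cosets. So \eqref{eq:mackey} is finite-dimensional for all large $m$.
\end{proof}

\section{Application to the Lubin--Tate tower}

\subsection{The tower and its vector bundles}

We take $L = F$, and let $K$ be a finite extension of the completed maximal unramified extension of $F$. Let $B$ be the central division algebra over $F$ of invariant $1/n$. The Morava stabiliser group $\Gamma$ is the unit group of the maximal order of $B$. It acts on $P = \mathbb{P}^{n-1}_K$ through an isomorphism $B \otimes_F K \cong M_n(K)$.

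For $U \subseteq G_0$ open, let $X_U$ be the Lubin--Tate space of level $U$ over $K$, so that $X_{U_m} = X_m$. It is the locus in the corresponding Rapoport--Zink space on which the universal quasi-isogeny has height zero. We use the following standard facts; see \cite[\S 23]{GH} and \cite[Chapter 5, in particular 5.34--5.37]{RZ}.

\begin{itemize}
 \item The space $X_U$ is finite \'etale over the open polydisc $X_0$, and hence quasi-Stein. For $U'$ normal in $U$, the covering $X_{U'} \to X_U$ is Galois with group $U/U'$.
 \item The group $\GL_n(F)$ acts on the Rapoport--Zink tower by Hecke correspondences, which commute with $\Gamma$ and with the period map. The stabiliser of the height zero locus is $G$.
 \item The period map $\Phi$ is \'etale and $\Gamma$-equivariant. Its fibres are isogeny classes, and the inverse limit over $U$ of its fibres in $X_U(\Kbar)$ above a given point is a principal homogeneous space for $G$.
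\end{itemize}

Thus the spaces $X_U$ form a Hecke tower over $P$, for the groups $G$ and $G_0$ of \S\ref{sect:parabolic}. By a \emph{homogeneous} vector bundle on $P$ we mean the analytification of an algebraic vector bundle which is equivariant for the algebraic group $\GL_{n}$ over $K$.

\begin{lemma}\label{lem:analytic}
Every nonzero homogeneous vector bundle $\cE$ on $P$ is analytic.
\end{lemma}

\begin{proof}
If $U_m \subseteq U$, the sections over $X_U$ form a closed $\Gamma$-invariant subspace of the sections over $X_m$. So it suffices to consider the spaces $X_m$. The main theorem of \cite{sheth}, extending \cite{kohlhaase-modules}, states that $H^0(X_m, \cL^{\otimes s})'_b$ is a locally $F$-analytic representation of $\Gamma$ on a space of compact type, for all $m \ge 0$ and $s \in \mathbb{Z}$. This is the case $\cE = \cO(s)$.

In general, choose $s$ so that $\cE^\vee(s)$ is generated by its global sections, and let $W$ be the dual of $H^0(P, \cE^\vee(s))$. This is a finite-dimensional algebraic representation of $\GL_n$, and so a locally $F$-analytic representation of $\Gamma$. The bundle $\cE$ is an equivariant subbundle of $\cO(s) \otimes_K W$. Hence $H^0(X_m, \Phi^*\cE)$ is a closed $\Gamma$-invariant subspace of $H^0(X_m, \cL^{\otimes s}) \otimes_K W$. The latter space is the strong dual of the locally analytic representation $H^0(X_m, \cL^{\otimes s})'_b \otimes_K W'$, so it is a separately continuous $D(\Gamma)$-module. Its closed invariant subspaces are therefore submodules.
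\end{proof}

\subsection{Failure of admissibility}

\begin{theorem}\label{thm:main}
Let $\cE$ be a nonzero homogeneous vector bundle on $\mathbb{P}^{n-1}$, and $\sigma$ a finite-dimensional smooth representation of $\GL_n(\oo)$. Suppose that $\sigma^{N \cap \GL_n(\oo)} \ne 0$ for the unipotent radical $N$ of some proper parabolic subgroup of $\GL_n(F)$. Then $M(\sigma, \cE)$ is not countably coadmissible. In particular, it is not coadmissible.
\end{theorem}

\begin{proof}
The bundle $\cE$ is analytic by lemma \ref{lem:analytic}, and $\ind_{G_0}^G \sigma$ is not admissible by proposition \ref{prop:cuspidal}. Now apply theorem \ref{thm:criterion}.
\end{proof}

\begin{corollary}\label{cor:main}
Let $n \ge 2$ and $m \ge 0$, and let $\cE$ be a nonzero homogeneous vector bundle on $\mathbb{P}^{n-1}$. Then the locally analytic representation $H^0(X_m, \Phi^*\cE)'_b$ of $\Gamma$ is not admissible, and $H^0(X_m, \Phi^*\cE)$ is not countably generated over $D(\Gamma)$. This applies to the bundles $\cL^{\otimes s}$ for $s \in \mathbb{Z}$, and to $\Omega^i_{X_m}$ for $0 \le i \le n-1$.
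\end{corollary}

\begin{proof}
Averaging over $G_0 / U_m$ exhibits $M(\mathbf{1}, \cE) = H^0(X_0, \Phi^*\cE)$ as a quotient of $H^0(X_m, \Phi^*\cE)$. Since $n \ge 2$, the group $\GL_n(F)$ has a proper parabolic subgroup, so theorem \ref{thm:main} applies to the trivial representation $\mathbf{1}$. Hence $H^0(X_m, \Phi^*\cE)$ is not countably coadmissible, and both assertions follow. For the last sentence, we have $\cL^{\otimes s} = \Phi^*\cO(s)$, and $\Omega^i_{X_m} = \Phi^* \Omega^i_P$ because $\Phi$ is \'etale.
\end{proof}

Nor can one recover coadmissibility by applying a Hecke operator. Let $\HH$ be the algebra of $G$-endomorphisms of $\ind_{G_0}^G \mathbf{1}$. It acts on $H^0(X_0, \Phi^*\cE) = \Hom_G(\ind_{G_0}^G \mathbf{1}, \cS)$ by precomposition.

\begin{corollary}
With $\cE$ as above, the image of any nonzero $T \in \HH$ acting on $H^0(X_0, \Phi^*\cE)$ is not countably coadmissible.
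\end{corollary}

\begin{proof}
Let $\pi \subseteq \ind_{G_0}^G \mathbf{1}$ be the image of $T$. The image of $T$ on $H^0(X_0, \Phi^*\cE)$ is then isomorphic to $M(\mathbf{1}, \cE)_\pi$. The algebra $\HH$ is an infinite-dimensional subalgebra of the spherical Hecke algebra of $\GL_n(F)$, which is an integral domain by the Satake isomorphism. Under the identification $(\ind_{G_0}^G \mathbf{1})^{G_0} = \HH$, the space $\pi^{G_0}$ contains $T\HH$, so it is infinite-dimensional. The result follows from theorem \ref{thm:criterion}.
\end{proof}

\begin{remarks}~
\begin{enumerate}
 \item The proofs apply without change if $\Gamma$ is replaced by an open subgroup, or is regarded as a locally $L$-analytic group for any field $L$ between $\mathbb{Q}_p$ and $F$.
 \item The hypothesis $n \ge 2$ is necessary. For $n = 1$ the spaces $X_m$ are finite, and all the representations are finite-dimensional.
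 \item If $\sigma^{N \cap G_0} = 0$ for every proper parabolic, then $\ind_{G_0}^G \sigma$ is admissible by proposition \ref{prop:cuspidal}, and theorem \ref{thm:criterion} gives no information about the summand $M(\sigma, \cE)$. We expect that it is coadmissible in this case, but we have not proved this.
\end{enumerate}
\end{remarks}

\providecommand{\bysame}{\leavevmode\hbox to3em{\hrulefill}\thinspace}

\end{document}
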